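\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hol}{\mathcal O}
\newcommand{\sU}{\mathcal U}
\newcommand{\sJ}{\mathcal J}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}

\title[Ample vector bundles at a general point]{On the local positivity of ample vector bundles at a general point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an ample vector bundle of rank $r$ on a complex projective manifold $X$ of dimension $n$. We bound the Seshadri constant of $E$ at a very general point from below in terms of $n$, $r$ and $c_1(E)^n$ alone. This removes the stability condition from a theorem of Hacon.

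We also show that $K_X\otimes S^mE\otimes(\det E)^2$ is generically generated by global sections as soon as $m$ exceeds a constant depending only on $n$ and $r$.

Finally, for bundles of rank two, we prove the same for $K_X\otimes S^mE\otimes\det E$, with the bound $m\geq 320(n+1)^7$.
\end{abstract}

\maketitle

\section*{Introduction.}

Our goal in this article is to bound the positivity of an ample vector bundle at a general point without assuming any form of stability.

For an ample line bundle $L$ on a complex projective manifold $X$ of dimension $n$, Ein, K\"uchle and Lazarsfeld \cite{ekl} proved that the Seshadri constant at a very general point is at least $1/n$. Moreover $K_X+mL$ is globally generated once $m$ exceeds a function of $n$, by Angehrn and Siu \cite{as}; see \cite{han} and \cite{oai} for the recent linear and optimal bounds.

Let now $E$ be an ample bundle of rank $r$. Let $\pi:P=\PP(E)\to X$ be the bundle of rank one quotients, $\xi$ its tautological class, and $A:=\det E$. For an irreducible curve $\G\subset P$ not contained in a fibre, put $\mult_x\G:=\mult_x(\pi_*\G)$.

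\begin{defin}[\cite{bss}, \cite{hacon}, \cite{fm}]
The {\bf Seshadri constant} of $E$ at $x\in X$ is
$$\e(E,x):=\inf\frac{\xi\cdot\G}{\mult_x\G},$$
the infimum being taken over those $\G$ which meet the fibre $P_x$.
\end{defin}

The role of the adjoint line bundles is played by
$$K_X\otimes S^mE\otimes\det E=\pi_*\hol_P(K_P+(m+r)\xi).$$
To generate this bundle at $x$, one has to lift every form of degree $m$ on $P_x$. This is much more than the base point freeness of $K_P+(m+r)\xi$, which is what the theorems on line bundles provide.

The closest earlier result is due to Hacon \cite{hacon}; see also the work of Fulger and Murayama \cite{fm}. He bounds $\e(E,x)$ from below at a very general point, and deduces the generic generation of $K_X\otimes S^mE\otimes\det E$ for an explicit range of $m$. His bounds involve a stability parameter, namely a number $\beta$ such that $\pi^*E^\vee$ twisted by $\beta\xi$ is ample. One can also pay with further powers of the determinant, as in \cite{dc}. For instance, \cite{ekl} applied to $A$ shows that $K_X\otimes S^mE\otimes(\det E)^{n^2+2}$ is generically generated.

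Two problems are thus left open:
\begin{itemize}
\item to bound $\e(E,x)$ in terms of Chern numbers only;
\item to generate the adjoint bundles with $m$ depending only on $n$ and $r$, and with a power of $\det E$ that does not grow with $n$.
\end{itemize}

Let us explain the main feature of our method. The curves on which $\xi$ is small compared with $A$ may sweep out a subvariety of $P$ whose degree over $X$ is enormous, and then the integrality of intersection numbers is of no use. We trap these curves in a descending chain of subvarieties whose degree and height are under control. To pass from one member of the chain to the next, we differentiate along the fibres of $\pi$ and measure the cost with $A$ rather than with $\xi$. Since $E^\vee\otimes A$ is nef, no stability is required.

Differentiation in the fibre direction was already used by Hacon. The way in which we extract subvarieties of bounded degree is that of Faltings' product theorem \cite{faltings}. The reduction in Section 4 goes back to \cite{ekl}, \cite{hk} and \cite{nak}; see also \cite{ai}.

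We can now state our results. The constants $c,C>0$ and $e\geq1$ depend only on $n$ and $r$, and could be computed from the proofs. We set $V:=c_1(E)^n$.

\begin{thm}\label{A}
Let $E$ be an ample bundle of rank $r$ on a normal projective variety $X$ of dimension $n$. There is a proper closed subset $\Sigma\subset X$ such that
$$\xi\cdot\G\ \geq\ c\,V^{-e}\,(A\cdot\G)$$
for every irreducible curve $\G\subset P$ with $\pi(\G)\not\subset\Sigma$. In particular, if $X$ is smooth, then $\e(E,x)\geq cV^{-e}/n$ at a very general point $x$.
\end{thm}

In the remaining statements $X$ is smooth. The next inequality involves no invariant of $E$ except its rank.

\begin{thm}\label{B}
If $x\in X$ is very general, then every $\G$ with $\mult_x\G>0$ satisfies
$$\frac{\xi\cdot\G}{A\cdot\G}\ \geq\ c\left(\frac{\mult_x\G}{A\cdot\G}\right)^{e}.$$
\end{thm}

\begin{thm}\label{C}
Let $s\geq0$. The following bundles separate $s$-jets at a general point of $X$:
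\begin{enumerate}
\item $K_X\otimes S^mE\otimes\det E$, for $m\geq C(n+s+1)V^e$;
\item $K_X\otimes S^mE\otimes(\det E)^2$, for $m\geq C(n+s+1)^e$;
\item more generally, $K_X\otimes S^mE\otimes\det E\otimes M$ for $m\geq C\big((n+s+1)/\delta\big)^e$, where $M$ is a line bundle such that $M-\delta A$ is nef and $0<\delta\leq1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{D}
If $E$ is ample of rank two, then $K_X\otimes S^mE\otimes\det E$ is generically generated by global sections for every $m\geq320(n+1)^7$.
\end{thm}

Theorem \ref{A} solves the first problem. Theorem \ref{C} solves the second with the square of the determinant. With a single determinant, we obtain a bound independent of the Chern numbers only in rank two. We do not treat special points, and we cannot answer the following.

\begin{question}
For $r\geq3$, is $K_X\otimes S^mE\otimes\det E$ generically generated for all $m\geq m_0(n,r)$?
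\end{question}

\section{Some basic notation}

We work over $\mathbb C$, and we often omit pull-backs from the notation.

1) For a vector bundle $\sU$ on a smooth projective curve of genus $g$, let $\mu_{\min}(\sU)$ and $\mu_{\max}(\sU)$ be its extremal Harder--Narasimhan slopes. They are additive under tensor products. The bundle is globally generated if $\mu_{\min}(\sU)\geq2g$. If $\sU$ is nef, then $\mu_{\max}(\sU)\leq\deg\sU$.

2) Let $L,M$ be nef $\mathbb Q$-divisors on a projective variety of dimension $d$. If $L^d>d\,L^{d-1}M$, then $L-M$ is big (Siu's inequality, \cite[Theorem 2.2.15]{laz}). The sequence $L^{d-i}M^i$ is log-concave \cite[Section 1.6]{laz}.

3) Let $L$ be an ample line bundle on a projective variety of dimension $d$, and $y$ a very general point. Then $L\cdot D\geq\frac1d\mult_yD$ for every curve $D$ \cite{ekl}. Consequently $kL$ separates $\lfloor k/2d\rfloor$-jets at $y$ for $k\gg0$ \cite[Theorem 5.1.17]{laz}.

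4) Let $U$ be smooth with coordinates, and let $Z\subset U\times T$ be an irreducible subvariety which dominates $T$. Let $\sigma$ be a section on $U\times T$ of a line bundle pulled back from $T$. If all the derivatives of $\sigma$ of order $\leq\ell$ in the direction of $U$ vanish on $Z$, then $\mult_Z\sigma>\ell$. Indeed, these directions span the normal space at a general point of $Z$ \cite[Section 2]{ekl}.

5) Let $Y$ be a reduced, pure dimensional subscheme of degree $d$ of a projective space. At every smooth point of $Y$, the differentials of the forms of degree $d$ vanishing on $Y$ span the conormal space. Following Mumford \cite{mum}, one sees this by taking the cones over $Y$ with general vertices.

6) For a smooth point $x\in X$, let $P'$ be the blow up of $P$ along $P_x$. Its exceptional divisor is $\EE=\PP^{n-1}\times P_x$, and $K_{P'}=K_P+(n-1)\EE$. The strict transform of $\G$ has intersection number $\mult_x\G$ with $\EE$.

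\begin{lemma}\label{jets}
Let $X$ be smooth, $M$ a nef line bundle on $X$, and $t=m+r$ with $m\geq0$. Assume that $(t\xi+M)\cdot\G\geq(n+s+1)\mult_x\G$ for every $\G$ not contained in a fibre. Then $\mathcal F:=K_X\otimes S^mE\otimes\det E\otimes M$ separates $s$-jets at $x$.
\end{lemma}

\begin{proof}
The class $t\xi+M-(n+s+1)\EE$ is nef on $\EE$, hence on $P'$ by the assumption. So $t\xi+M-(n+s)\EE$ is nef and big. The Kawamata--Viehweg theorem gives $H^1(P',K_P+t\xi+M-(s+1)\EE)=0$, whence $H^1(X,\mathcal F\otimes\m_x^{s+1})=0$.
\end{proof}

\section{The basic construction: vector fields on horizontal subvarieties}

In this section and in the next one, $X$ is normal.

\begin{defin}
An irreducible subvariety $W\subset P$ is {\bf horizontal} if $\pi(W)=X$. If $f:=\dim W-n$, its {\bf size} is
$$\|W\|:=\frac1V\,(\xi+A)^{f+1}\cdot A^{n-1}\cdot W.$$
\end{defin}

Fix such a $W$ and write $w:=\|W\|$. Let $d$ be the degree of its general fibre $W_x$, and put $h:=\xi^{f+1}A^{n-1}W/V>0$. Then $w=h+(f+1)d$, so that $d\leq w$, $h\leq w$ and $w\geq1$. Note that $\|P\|=r+1$.

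We denote by $B\subset X$ a general complete intersection of $n-1$ divisors in a very ample multiple of $A$. It is always chosen after the finitely many other objects under consideration. It is a smooth curve, and $W_B:=W\cap\pi^{-1}(B)$ is reduced, with all components dominating $B$. Set $b:=A\cdot B$, let $F$ be the class of a fibre of $P_B\to B$, and put $\Lambda:=\xi+bF$. Then
$$\|W\|=\frac1b\,\Lambda^{f+1}\cdot W_B .$$

Let $I=\bigoplus I_j\subset\Sym E$ be the homogeneous ideal of $W$. Choose a smooth dense open set $X^0\subset X$ with the following properties: over $X^0$ the fibres $W_x$ are reduced of pure dimension $f$, and $I_d$ is a subbundle whose fibre at $x$ consists of all forms of degree $d$ vanishing on $W_x$. We shall shrink $X^0$ finitely many times.

A {\bf test curve} is a nonconstant morphism $\gamma$ from a smooth projective curve $D$ to $X$ whose image meets $X^0$. We write $E_D:=\gamma^*E$ and $a:=\deg E_D$. We let $I_D=\bigoplus I_{D,j}\subset\Sym E_D$ be the ideal of the local sections which vanish on $W_{\gamma(p)}$ for general $p\in D$. Each $I_{D,j}$ is a subbundle.

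\begin{lemma}\label{equations}
Put $\rho:=\operatorname{rank}S^dE$ and $\kappa:=\lceil(n+2)\rho dw\rceil$. After shrinking $X^0$, every test curve satisfies $\mu_{\min}(I_{D,d})\geq-\kappa a$.
\end{lemma}

\begin{proof}
Consider the torsion free sheaf $G:=S^dE/I_d$.

i) We claim that $\mu_{\max}(G|_B)\leq dwb$. Let $G_1\subset G|_B$ be the maximal destabilizing subbundle, $\mu$ its slope, and $g$ the genus of $B$. For every $p>0$, the bundle $S^pG_1$ is globally generated after a twist of degree $2g-\lfloor p\mu\rfloor$. Its map to $\pi_*\hol_{W_B}(pd)$ is nonzero, because $W_B$ is reduced. Hence the class $pd\xi+(2g-\lfloor p\mu\rfloor)F$ is effective on some component $W_1$ of $W_B$. Intersecting with $\xi^f$ and letting $p\to\infty$, we get
$$\mu\,(\xi^fF\cdot W_1)\leq d\,(\xi^{f+1}\cdot W_1)\leq dhb .$$
Since $\xi^fF\cdot W_1\geq1$, the claim follows.

ii) Take a resolution $X'\to X$ on which the pull-back of $G$ modulo torsion is locally free, and let $M$ be the determinant of this bundle. It is nef, since the bundle is a quotient of $S^dE$. The curve $B$ avoids any given subset of codimension two, so i) gives $M\cdot A^{n-1}\leq\rho dwV$. By Siu's inequality, $(n\rho dw+1)A-M$ is big.

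Remove from $X^0$ the images of the exceptional locus and of an effective $\mathbb Q$-divisor in this class. Then every test curve lifts to $X'$, and
$$\deg(S^dE_D/I_{D,d})=M\cdot D\leq(n\rho dw+1)a .$$

iii) Since $\deg S^dE_D\geq0$, we get $\deg I_{D,d}\geq-(n\rho dw+1)a$. Every subsheaf of $S^dE_D$ has degree at most $\rho da$. Therefore every quotient of $I_{D,d}$ has degree at least $-(n\rho dw+1+\rho d)a\geq-\kappa a$.
\end{proof}

Let $q:=r-1-f$ be the codimension of $W$ in $P$, and set $\tau:=r(\kappa+1)$. On a test curve, consider the bundle
$$\sU_D:=\textstyle\bigwedge^qI_{D,d}\otimes\bigwedge^{q+1}E_D^\vee .$$
Local sections $v_0,\dots,v_q$ of $E_D^\vee$ act on $\Sym E_D$ as partial derivatives. Together with local sections $g_1,\dots,g_q$ of $I_{D,d}$, they define the $\hol_D$-linear derivation
$$g_0\longmapsto\det\big(v_i(g_j)\big)_{0\leq i,j\leq q}$$
of $\Sym E_D$. It has degree $\nu:=q(d-1)-1\leq\tau$. In this way $\sU_D$ acts on $\Sym E_D$ by derivations.

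\begin{lemma}\label{fields}
\begin{enumerate}
\item We have $\mu_{\min}(\sU_D)\geq-\tau a$.
\item These derivations preserve $I_D$. Over $X^0$, they span the tangent space to the affine cone over $W_x$ at every point lying over a smooth point of $W_x$.
\item Over $X^0$, the singular points of the fibres $W_x$ are cut out by the Jacobian map
$$\textstyle\bigwedge^qI_{D,d}\otimes\bigwedge^qE_D^\vee\longrightarrow S^{q(d-1)}E_D .$$
Its source has $\mu_{\min}\geq-\tau a$, and $q(d-1)\leq\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on the slopes follow from Lemma \ref{equations} and from $\mu_{\min}(E_D^\vee)\geq-a$.

At a smooth point of the cone, the conormal space has dimension $q$. So the determinant above vanishes there whenever $g_0\in I_D$, and $I_D$ is preserved. By item 5) of Section 1, we can choose $g_1,\dots,g_q$ with independent differentials at such a point. As the $v_i$ vary, we then obtain all the vectors killed by these differentials. At a singular point, all Jacobian minors of order $q$ vanish.
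\end{proof}

The same formulas define derivations and minors over $X^0$ itself, compatibly with the pull-back to test curves. Our last tool is a form of B\'ezout's inequality.

\begin{lemma}\label{bezout}
Let $t$ be a positive integer. Let $\fa\subset\hol_{W_B}$ be the ideal generated by the images of finitely many maps $\pi^*\sU_i\to\hol_{W_B}(j_i)$, where $0\leq j_i\leq t$ and $\mu_{\min}(\sU_i)\geq-tb$.

Let $W'\subsetneq W$ be horizontal, of codimension $u$. Assume that each component of $W'_B$ is a component of the zero set of $\fa$, and that at its generic point $\fa$ lies in the $\ell$-th power of the maximal ideal. Then
$$\|W'\|\leq(t/\ell)^u\,\|W\|.$$
\end{lemma}

\begin{proof}
The bundle $\sU:=\bigoplus\sU_i\otimes S^{t-j_i}E_B$ satisfies $\mu_{\min}(\sU)\geq-tb$, and $\pi^*\sU$ generates $\fa(t)$. Hence, for every $p>0$, the ideal $\fa^p$ is generated by sections of a line bundle of class $pt\Lambda+2gF$.

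Cut $W_B$ successively by $u$ general such sections. After each of the first $u-1$ steps, discard the components lying in the zero set of $\fa$. These contain no component of $W'_B$. So the final effective cycle contains each component of $W'_B$ with multiplicity at least $(p\ell)^u$. As $\Lambda$ and $F$ are nef,
$$(p\ell)^u\,\Lambda^{f+1-u}\cdot W'_B\leq(pt\Lambda+2gF)^u\cdot\Lambda^{f+1-u}\cdot W_B .$$
Now let $p\to\infty$.
\end{proof}

\section{Curves of small degree, and the proof of Theorem \ref{A}}

We say that a positive quantity attached to $W$ is {\bf bounded} if it is at most $C(\|W\|V)^C$, for some $C$ depending only on $n$ and $r$. For instance, $\tau$ is bounded.

\begin{proposition}\label{descent}
For every horizontal $W$, there are a proper closed subset $\Sigma_W\subset X$ and a number $\theta_W>0$, with $1/\theta_W$ bounded, such that
$$\xi\cdot\G\geq\theta_W(A\cdot\G)$$
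for every irreducible curve $\G\subset W$ with $\pi(\G)\not\subset\Sigma_W$.
\end{proposition}

\begin{proof}
We argue by induction on $f$. Curves contained in a fibre have $A\cdot\G=0$, and can be ignored.

\medskip
i) \emph{A section with a negative twist.} Put $a_i:=\xi^{n+f-i}A^i\cdot W>0$ for $0\leq i\leq n$. We have $a_n=dV$ and $a_{n-1}/a_n=h/d\leq w$. By log-concavity, all the ratios $a_{i-1}/a_i$ are at most $w$. Therefore $a_1\leq w^nV$. On the other hand $a_0\geq1$, since it is a positive integer. By Siu's inequality, $\xi-\theta A$ is big on $W$, where
$$\theta:=\frac1{2(n+f)\lceil w\rceil^nV}.$$

For $k$ large and divisible, we obtain a nonzero section $\sigma$ of $k\xi-k\theta A$ on $W$. We may regard it as a map $A^{k\theta}\to S^kE/I_k$, because $S^kE\to\pi_*\hol_W(k)$ is surjective for $k\gg0$. Shrink $X^0$ so that $\sigma$ does not vanish on any component of a fibre $W_x$ with $x\in X^0$.

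If $f=0$, then $\sigma$ has no zeros over $X^0$, and we are done with $\theta_W=\theta$. Assume from now on that $f\geq1$, and that
$$\ell:=\frac{k\theta}{4\tau f}$$
is an integer.

\medskip
ii) \emph{The derivatives of $\sigma$.} On a test curve, applying $j$ of our derivations to $\sigma$ gives an $\hol_D$-linear map
$$\sigma_j:\ \sU_D^{\otimes j}\otimes\gamma^*A^{k\theta}\longrightarrow S^{k+j\nu}E_D/I_{D,k+j\nu}.$$
Its source has $\mu_{\min}\geq(k\theta-j\tau)a$.

Let $W^{\rm sm}$ be the set of smooth points of the fibres $W_x$, $x\in X^0$. For $y\in W^{\rm sm}$, let $m(y)$ be the multiplicity at $y$ of the restriction of $\sigma$ to the fibre. By Lemma \ref{fields}, $m(y)$ is the least $j$ such that $\sigma_j$ does not vanish at $y$.

\medskip
iii) \emph{Curves of small degree have high multiplicity.} Let $\G\subset W$ meet $W^{\rm sm}$, and assume that $\xi\cdot\G<\frac\theta2A\cdot\G$. Its normalization $D$ is a test curve with $a=A\cdot\G$. It carries a quotient line bundle $E_D\to Q$ of degree $\xi\cdot\G$.

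Let $j$ be the value of $m(y)$ at a general point $y\in\G$. Then the composition of $\sigma_j$ with the evaluation map to $Q^{k+j\nu}$ is nonzero. Comparing slopes, and using $0<\deg Q<\theta a/2\leq a$, we find
$$(k\theta-j\tau)a\ \leq\ (k+j\nu)\deg Q\ <\ \tfrac12k\theta a+j\tau a .$$
Hence $j>k\theta/4\tau=f\ell$.

\medskip
iv) \emph{The locus of high multiplicity lies in subvarieties of bounded size.} For $0\leq i\leq f$, let $Z_i$ be the closure of $\{y\in W^{\rm sm}\ |\ m(y)>i\ell\}$. Let $Y_f$ be a horizontal component of $Z_f$, and choose components $Y_i$ of $Z_i$ with
$$Y_f\subset Y_{f-1}\subset\dots\subset Y_0\subsetneq W .$$
Their dimensions over $X$ lie between $0$ and $f-1$. So $Y_i=Y_{i+1}=:W'$ for some $i$.

The maps $\sigma_j$ with $j\leq i\ell$ cut out $Z_i$ on $W^{\rm sm}$. They vanish to order at least $\ell$ along $W'$, because $W'\subset Z_{i+1}$. Over $B$, they have degree $k+j\nu$ between $0$ and $2k$, and their sources have $\mu_{\min}\geq-kb$. Lemma \ref{bezout}, with $t=2k$, gives
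$$\|W'\|\leq(2k/\ell)^f\,w=(8\tau f/\theta)^f\,w .$$
This is bounded. Observe that $k$ has disappeared from the estimate.

\medskip
v) \emph{Conclusion.} Let $W'$ be a horizontal component of $W\setminus W^{\rm sm}$. Lemma \ref{fields}(3) and Lemma \ref{bezout} give $\|W'\|\leq\tau^fw$.

We have thus found finitely many horizontal subvarieties $W'\subsetneq W$ of bounded size, which together contain all the horizontal components of $Z_f$ and of $W\setminus W^{\rm sm}$. Let $\Sigma_W$ be the union of $X\setminus X^0$, of the images of the other components of these two sets, and of the sets $\Sigma_{W'}$ given by induction.

By iii), a curve $\G\subset W$ with $\pi(\G)\not\subset\Sigma_W$ either satisfies $\xi\cdot\G\geq\frac\theta2A\cdot\G$, or lies in one of the $W'$. We may therefore take for $\theta_W$ the minimum of $\theta/2$ and of the numbers $\theta_{W'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
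Apply Proposition \ref{descent} to $W=P$, whose size is $r+1$. For the last assertion, use that $A\cdot\G\geq\frac1n\mult_x\G$ at a very general point $x$.
\end{proof}

\begin{remark}
The bundle $\hol(1)\oplus\hol(j)$ on $\PP^n$ shows that the first inequality of Theorem \ref{A} must involve $V$, and that $e$ could not be smaller than $1/n$.
\end{remark}

\section{Elimination of the Chern number: the proofs of Theorems \ref{B} and \ref{C}}

Let $c_1,e_1$ be constants for which Theorem \ref{A} holds in rank $r$ and in all dimensions $\leq n$. Fix an integer $\lambda\geq1$. We say that a curve $\G\subset P$, not contained in a fibre, is {\bf bad at $x$} if
$$A\cdot\G<\lambda\mult_x\G\qquad\text{and}\qquad\xi\cdot\G<c_1(n\lambda)^{-ne_1}(A\cdot\G).$$

\begin{proposition}\label{nobad}
There is no bad curve at a very general point of $X$.
\end{proposition}

\begin{proof}
Call an irreducible subvariety $T\subset X$ of positive dimension \emph{bad} if, at every point of a dense open subset of $T$, there is a bad curve $\G$ with $\pi(\G)\subset T$. Pointed curves form countably many algebraic families. So, if the statement fails, $X$ is bad. Let $T$ be a bad subvariety of minimal dimension $d$.

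If $A^d\cdot T\leq(d\lambda)^d$, we contradict Theorem \ref{A} for the normalization of $T$. Hence $A^d\cdot T>(d\lambda)^d$. Fix $k\gg0$ and put $\ell:=\lambda k$. At every smooth point of $T$, some nonzero section of $kA|_T$ has multiplicity at least $d\ell$. Moreover, the first inequality in the definition of a bad curve shows:

\medskip
$(*)$ \emph{if $\G$ is bad at a smooth point $x$ of $T$ and $\pi(\G)\subset T$, then every section of $kA|_T$ with multiplicity $\geq\ell$ at $x$ vanishes on $\pi(\G)$.}
\medskip

In particular $d\geq2$. Let $U\subset T$ be a smooth affine open set with coordinates, all of whose points carry such a bad curve. Let $M_j$ be the module of sections on $U\times T$ of the pull-back of $kA|_T$ which vanish to order $\geq j$ along the diagonal. After shrinking $U$, the module $M_j$ specializes onto $H^0(T,kA\otimes\m_x^j)$ for all $x\in U$ and $j\leq d\ell$.

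By $(*)$, the common zero set of $M_\ell$ has a component $Z_1$ which strictly contains the diagonal. Choose components $Z_i$ of the zero sets of the $M_{i\ell}$ with
$$Z_1\subset\dots\subset Z_d\subsetneq U\times T .$$
Their dimensions lie between $d+1$ and $2d-1$, so that $Z_i=Z_{i+1}=:Z$ for some $i$. Differentiation along $U$ maps $M_j$ to $M_{j-1}$. By item 4) of Section 1, every element of $M_{(i+1)\ell}$ has multiplicity $>\ell$ along $Z$.

Take a general $x\in U$, and let $T'$ be a component of the fibre $Z_x$ through $x$. Then $0<\dim T'<d$, and $T'$ is a component of the base locus of $H^0(T,kA\otimes\m_x^{(i+1)\ell})$. A general point $x'\in T'$ belongs to $U$ and to no other component of this base locus. All the sections in question have multiplicity $\geq\ell$ at $x'$. By $(*)$, the image of a bad curve at $x'$ which lies over $T$ is contained in the base locus, hence in $T'$. Thus $T'$ is bad, contradicting the minimality of $T$.
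\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
At a very general point, Proposition \ref{nobad} holds for all $\lambda$ at once, and $v:=A\cdot\G/\mult_x\G$ is at least $1/n$. Take $\lambda:=\lfloor v\rfloor+1\leq(n+1)v$. Since $\G$ is not bad,
$$\xi\cdot\G\geq c_1\big(n(n+1)v\big)^{-ne_1}(A\cdot\G).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Separation of jets is an open condition, so we may work at a very general point $x$. Assertion (1) follows from Theorem \ref{A} and Lemma \ref{jets}, and (2) is a special case of (3).

For (3), put $\lambda:=(n+s+1)/\delta$, and let $v$ be as above. If $v\geq\lambda$, then $M\cdot\G\geq(n+s+1)\mult_x\G$. If $v<\lambda$, then Theorem \ref{B} gives $\xi\cdot\G\geq c\lambda^{1-e}\mult_x\G$. Hence Lemma \ref{jets} applies as soon as $m\geq\lambda^e/c$.
\end{proof}

\section{The case of rank two}

Here $r=2$, and $N:=n+1$ is the dimension of $P$. We shall first lift all the forms on $P_x\cong\PP^1$ which vanish on a certain subscheme $Z$ of bounded length. We shall then lift the sections on $Z$. We have no control on the position of $Z$, so we need positivity at every point of $P_x$.

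\subsection{Seshadri constants at the points of a general fibre}

\begin{lemma}\label{divisor}
If $x\in X$ is very general, then $\e(\xi,y)\geq1/(16N^2)$ for every $y\in P_x$.
\end{lemma}

\begin{proof}
Put $\eta:=1/(16N^2)$. If the statement fails, there is a family of integral pointed curves $(D_s,y_s)$ in $P$, over a smooth irreducible base $S$, such that
$$\xi\cdot D_s<\eta\mult_{y_s}D_s$$
and such that the points $\pi(y_s)$ are dense in $X$. The closure $Y$ of the set of the $y_s$ has dimension at least $N-1$. By item 3) of Section 1, a general $D_s$ is not contained in $Y$. Hence the total space of the family dominates $P$.

Choose a very general $s$ and a very general $z\in D_s$, so that $z$ is very general in $P$. Take $k$ large and divisible, and put
$$j:=\frac k{8N},\qquad i:=j-\eta k=\Big(1-\frac1{2N}\Big)j .$$
A section of $k\xi$ with multiplicity $\geq j$ at $y_s$ extends to a family of such sections over a neighbourhood of $s$. Its derivatives of order $\leq i$ along $S$ have multiplicity $\geq\eta k$ at the marked points, so they vanish on the curves. By item 4) of Section 1, the section has multiplicity $\geq i$ along $D_s$.

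Now we count conditions. Vanishing to order $j$ at $y_s$ imposes at most $\binom{j+N-1}N\sim j^N/N!$ conditions. On the other hand, $k\xi$ separates $4j$-jets at the smooth point $z$ of $D_s$. So vanishing to order $i$ along $D_s$ imposes at least
$$(4j-i)\binom{i+N-2}{N-1}\ \geq\ 3j\,\frac{i^{N-1}}{(N-1)!}\ \geq\ \frac{3N}2\cdot\frac{j^N}{N!}$$
conditions. This is a contradiction for $k\gg0$.
\end{proof}

\subsection{Leading forms along a general fibre}

Fix a very general $x$ and $k\gg0$. Let $H_j\subset H^0(P,k\xi)$ be the space of sections vanishing to order $\geq j$ along $P_x$. The leading forms of these sections give a subspace
$$R_j:=H_j/H_{j+1}\subset H^0(\EE,\hol(j,k)),\qquad\EE=\PP^{n-1}\times P_x .$$

\begin{lemma}\label{leading}
For $j_0:=\lfloor k/20N^3\rfloor$, the base locus of $R_{j_0}$ does not dominate $P_x$.
\end{lemma}

\begin{proof}
Since $x$ is very general, a section in $H_j$ can be deformed together with $x$. Differentiating such a family with respect to $x$, we see that the partial derivatives in the $n$ homogeneous coordinates of $\PP^{n-1}$ map $R_j$ into $R_{j-1}$.

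Suppose that the base locus of $R_{j_0}$ dominates $P_x$. Put $b_j:=\binom{j+n-1}{n-1}$ for $j\geq0$, and $b_j:=0$ for $j<0$. On each slice $\PP^{n-1}\times\{y\}$ there is then a point at which, for all $j\geq j_0$, the derivatives of order $j-j_0$ of the elements of $R_j$ vanish. Therefore $R_j$ generates a subsheaf of $\hol_{\PP^1}(k)^{\oplus b_j}$ of rank at most $b_j-b_{j-j_0}$. It follows that, for every $i$,
$$\dim H_0/H_i\ \leq\ (k+1)\sum_{j<i}(b_j-b_{j-j_0})\ \leq\ (k+1)\,j_0\,b_i .$$

On the other hand, $k\xi$ separates $2i$-jets at a very general point $y\in P_x$, where $i:=\lfloor k/4N\rfloor$. So $H_0/H_i$ maps onto $\hol_{P,y}/(\m_x^i\hol_{P,y}+\m_y^{2i+1})$, and
$$\dim H_0/H_i\ \geq\ i\sum_{j<i}b_j\ =\ \frac{i^2}n\,b_i .$$
Letting $k\to\infty$, we get $1/(20N^3)\geq1/(16N^2n)$, which is false.
\end{proof}

\subsection{Proof of Theorem \ref{D}}

Let $x$ be very general, and put $t:=m+2$ and $\ell:=20N^4$. We must show that the restriction map
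$$H^0(P,K_P+t\xi)\longrightarrow H^0(P_x,\hol(m))$$
is surjective.

\medskip
i) Take a general section in $H_{j_0}$, and let $D\subset P'$ be the strict transform of its divisor. By Lemma \ref{leading} and Bertini's theorem, $D$ does not contain $\EE$, and it cuts a smooth divisor on a general slice $\PP^{n-1}\times\{y\}$.

Choose a rational number $0<\eta<1$ such that $\xi-\eta\EE$ is ample, and put
$$\Delta:=\frac{n-\eta}{j_0}\,D\ \equiv\ t_0\xi-(n-\eta)\EE .$$
For $k\gg0$ we have $t_0<\ell$ and $j_0>n$. In particular, the multiplier ideal $\sJ:=\sJ(\EE,\Delta|_\EE)$ is trivial along a general slice. Its direct image on $P_x$ is thus the ideal $\mathcal I_Z$ of a finite subscheme $Z$.

The class $\hol(0,\ell-2)-K_\EE-\Delta|_\EE$ has bidegree $(\eta,\ell-t_0)$, so it is ample. By Nadel vanishing and the Leray spectral sequence, $H^1(P_x,\mathcal I_Z(\ell-2))=0$. Hence $Z$ has length less than $\ell$.

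\medskip
ii) Put $M:=t\xi-n\EE$. Then $K_{P'}+\EE+M$ is the pull-back of $K_P+t\xi$, and $M-\Delta\equiv(t-t_0)\xi-\eta\EE$ is ample. In this situation, every section of $K_\EE+M|_\EE$ which vanishes along $\sJ$ extends to $P'$. This is the usual consequence of Kawamata--Viehweg vanishing on a log resolution \cite[Section 9.5]{laz}. So the image of our restriction map contains $H^0(P_x,\mathcal I_Z(m))$.

\medskip
iii) Write $Z=\sum a_iy_i$. Then $\sum(N+a_i-1)\leq N\sum a_i<N\ell$, while $t>320N^7=16N^2\cdot N\ell$. Blow up $P$ at the points $y_i$, with exceptional divisors $E_i$. By Lemma \ref{divisor} and the convexity of the nef cone, the class $t\xi-\sum(N+a_i-1)E_i$ is nef and big. By Kawamata--Viehweg vanishing, $H^0(P,K_P+t\xi)$ maps onto $\bigoplus\hol_{P}/\m_{y_i}^{a_i}$, hence onto $H^0(Z,\hol_Z(m))$.

Together with ii), this proves the surjectivity. \qed

\begin{thebibliography}{99}

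\bibitem{ai} F. Ambro, A. Ito, \emph{Successive minima of line bundles}, Adv. Math. 365 (2020).

\bibitem{as} U. Angehrn, Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. 122 (1995), 291--308.

\bibitem{bss} M. Beltrametti, M. Schneider, A. Sommese, \emph{Applications of the Ein--Lazarsfeld criterion for spannedness of adjoint bundles}, Math. Z. 214 (1993), 593--599.

\bibitem{dc} M. de Cataldo, \emph{Singular hermitian metrics on vector bundles}, J. reine angew. Math. 502 (1998), 93--122.

\bibitem{ekl} L. Ein, O. K\"uchle, R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995), 193--219.

\bibitem{faltings} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. 133 (1991), 549--576.

\bibitem{fm} M. Fulger, T. Murayama, \emph{Seshadri constants for vector bundles}, J. Pure Appl. Algebra 225 (2021); arXiv:1903.00610.

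\bibitem{hacon} C. Hacon, \emph{Remarks on Seshadri constants of vector bundles}, Ann. Inst. Fourier 50 (2000), 767--780.

\bibitem{han} J. Han, \emph{A linear bound for Fujita's freeness conjecture}, arXiv:2609.01574.

\bibitem{hk} J.-M. Hwang, J. Keum, \emph{Seshadri-exceptional foliations}, Math. Ann. 325 (2003), 287--297.

\bibitem{laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem{mum} D. Mumford, \emph{Varieties defined by quadratic equations}, in: Questions on Algebraic Varieties (C.I.M.E., Varenna 1969), Cremonese, 1970, 29--100.

\bibitem{nak} M. Nakamaye, \emph{Seshadri constants at very general points}, Trans. Amer. Math. Soc. 357 (2005), 3285--3297.

\bibitem{oai} OpenAI, \emph{Fujita's freeness conjecture}, preprint, September 2026, github.com/openai/math.

\end{thebibliography}

\end{document}
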